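\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bG}{\mathbf G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}

\title[Universality of Wiener chaos without contractions]{Universality of Gaussian Wiener chaos:\\ a short proof without contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the universality theorem of Nourdin, Peccati and Reinert: if a vector of Gaussian homogeneous sums of orders at least two is asymptotically normal, then it remains so when the Gaussian variables are replaced by any independent standardized variables with bounded third moments. We use neither the fourth moment theorem nor multiple integrals, product formulae or contractions. They are replaced by one observation: an influential variable forces the $L^p$ norm of a Gaussian sum to grow like $p$, while a normal limit only allows growth like $\sqrt p$.
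\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Nourdin, Peccati and Reinert \cite{NPR} discovered that a central limit theorem for Gaussian homogeneous sums of order at least two carries over to sums with general independent entries, with no Lindeberg-type condition on the coefficients. The purpose of this note is to prove their result, \cite[Theorem 1.2]{NPR}, in full generality and by elementary means. The proof occupies Sections \ref{s:mom}--\ref{s:proof} and quotes nothing beyond a first graduate course in probability. Section \ref{s:more}, which the proof does not use, treats weaker moment assumptions, nonhomogeneous sums and chi-square limits.

\subsection{The approach}
Call a sequence $\bX=\{X_k:k\ge1\}$ \emph{admissible} if the $X_k$ are independent, centered and of unit variance. Throughout, $\bG=\{G_k:k\geq1\}$ is an i.i.d.\ $\cN(0,1)$ sequence, $[N]=\{1,\dots,N\}$, $\|\cdot\|_p$ is the $L^p$ norm, and
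\[
\gamma_p=\|G_1\|_p .
\]
It is well known that $\gamma_p$ is of order $\sqrt p$, but we only need that $\gamma_p\to\infty$ as $p\to\infty$.

\begin{definition}[Homogeneous sums]
Let $f:[N]^d\to\R$ be symmetric, and equal to zero whenever two of its arguments coincide. The \emph{homogeneous sum} of order $d$ with kernel $f$ is
\[
Q_d(N,f,\bX)=\sum_{k_1,\dots,k_d\in[N]}f(k_1,\dots,k_d)X_{k_1}\cdots X_{k_d}.
\]
\end{definition}

It is convenient to work in the vector space $\cM_d$ of all multilinear polynomials of degree at most $d$ in finitely many variables,
\[
Q(x)=\sum_{S\subset[N],\ |S|\le d}a_Sx^S,\qquad x^S=\prod_{k\in S}x_k .
\]
Homogeneous sums of order $d$ are those $Q(\bX)$ for which $a_S=0$ unless $|S|=d$. If $\bX$ is admissible, the monomials $X^S$ are orthonormal, so that
\[
\|Q\|:=\Big(\sum_S a_S^2\Big)^{1/2}=\|Q(\bX)\|_2
\]
does not depend on $\bX$. For each $k$, both $\partial_kQ$ and $Q-x_k\partial_kQ$ are multilinear and do not involve $x_k$. The number $\|\partial_kQ\|^2=\sum_{S\ni k}a_S^2$ is the \emph{influence} of the $k$th variable; for a homogeneous sum it equals $d!^2\operatorname{Inf}_k(f)$ in the notation of \cite{NPR}. We shall use the identity and the seminorm
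\begin{equation}\label{e:sum}
\sum_k\|\partial_kQ\|^2=\sum_S|S|\,a_S^2,\qquad\qquad \tau(Q):=\max_k\|\partial_kQ\| .
\end{equation}
The argument combines two facts.

\begin{fact}
If $Q\in\cM_d$ has no term of degree one, then for every $p\geq2$,
\begin{equation}\label{e:key}
\gamma_p^2\,\tau(Q)\le d^2(d+1)^2\,\|Q(\bG)\|_p
\end{equation}
(Proposition \ref{p:key}). Along a sequence with a normal limit, the right-hand side converges to a constant multiple of $\gamma_p$. Since $p$ is arbitrary, $\tau$ must tend to zero.
\end{fact}

\begin{fact}
If $\tau(Q)$ is small, then the characteristic functions of $Q(\bX)$ and $Q(\bG)$ are close (Lemma \ref{l:lind}). This is the familiar Lindeberg principle.
\end{fact}

\subsection{Universality}
The \emph{Kolmogorov distance} between two laws on $\R^m$ is the uniform distance between their distribution functions.

\begin{theorem}[Nourdin, Peccati and Reinert \cite{NPR}]\label{t:main}
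Fix $m\ge1$ and $d_1,\dots,d_m\ge2$. For $j\in[m]$ and $n\ge1$, let $Q_n^j(\bX)=Q_{d_j}(N_n^{(j)},f_n^{(j)},\bX)$ be a homogeneous sum of order $d_j$, and assume that $\sup_nE[Q_n^j(\bG)^2]<\infty$ for every $j$. Write $\mathbf Q_n=(Q_n^1,\dots,Q_n^m)$. Let $V$ be an $m\times m$ positive semidefinite matrix, possibly singular, with nonzero diagonal entries. Then the following are equivalent as $n\to\infty$:
\begin{enumerate}
\item $\mathbf Q_n(\bG)$ converges in law to $\cN_m(0,V)$;
\item for every admissible $\bX$ with $\sup_kE|X_k|^3<\infty$, the law of $\mathbf Q_n(\bX)$ converges to $\cN_m(0,V)$ in the Kolmogorov distance.
\end{enumerate}
\end{theorem}

\begin{remark}
The paper \cite{NPR} also contains explicit bounds in terms of fourth moments, which we do not recover. In addition, \cite[Theorem 7.5]{NPR} lists moment and contraction conditions equivalent to (1). These equivalences concern Gaussian sums only and are the theorems of Nualart and Peccati \cite{NP} and Peccati and Tudor \cite{PT}. We neither use nor reprove them.
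\end{remark}

\subsection{Dispensing with contractions}
The heart of Theorem \ref{t:main} is that (1) forces the influences to vanish. The route taken in \cite[Section 1.4]{NPR}, and in the book \cite[Chapter 11]{NPbook}, is
\[
\text{normal limit}\ \Rightarrow\ \text{fourth cumulant}\to0\ \Rightarrow\ \text{contractions}\to0\ \Rightarrow\ \text{influences}\to0 .
\]
The Malliavin--Stein estimates and the multivariate smoothing of \cite{NPR} can be dropped if no rate is wanted. What remains is the middle implication, which comes from \cite{NP}. It requires an exact expansion of the fourth moment, through the product formula and the combinatorics of symmetrized tensors, in order to write the fourth cumulant as a sum of nonnegative terms. The elementary treatments of the fourth moment theorem by Nourdin \cite{Nourdin} and, recently, Jones \cite{Jones} rest on the product formula and on Wick matchings, respectively. Herry, Malicet and Poly \cite{HMP} characterize normal limits by directional influences, within the Malliavin calculus.

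We replace the whole chain by \eqref{e:key}, whose complete proof is the dozen lines of Section \ref{s:grad}. No moment of $Q(\bG)$ is ever expanded, apart from the second, and the only Gaussian property at work is rotation invariance.

The individual ingredients are known, and we prove them all for completeness.
\begin{itemize}
\item Lemma \ref{l:mom} is a crude form of hypercontractivity \cite{Bonami,MOO}. We use the standard induction on the number of variables \cite[Chapter 9]{OD}, with a one-step inequality of the kind found in Rio \cite{Rio}.
\item Lemma \ref{l:grad} is, with a worse constant, a Bernstein--Markov inequality of Eskenazis and Ivanisvili \cite[Section 2]{EI}. Their proof, based on the rotation argument of Maurey and Pisier \cite{Pisier}, is the one we follow, except that a trivial bound on Fourier coefficients replaces Zygmund's inequality.
\item Lemma \ref{l:lind} is the invariance principle of Rotar' \cite{Rotar} and Mossel, O'Donnell and Oleszkiewicz \cite{MOO}, for one test function.
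\item It is classical that a fixed Gaussian polynomial of degree at least two has heavier tails than a normal variable \cite[Chapter 6]{Janson}. Inequality \eqref{e:key} is a uniform version of this. Up to the constant, it can also be read off from the much deeper two-sided moment estimates of Lata{\l}a \cite{Latala} and Adamczak and Wolff \cite{AW}.
\end{itemize}
Our contribution is the observation that two applications of Lemma \ref{l:grad} do all the work of the fourth moment theorem in Theorem \ref{t:main}. We have not found this argument in the literature.

\subsection{The two counterexamples}
By \cite[Section 1.6]{NPR}, the theorem fails for sums of order one, and also when $\bG$ is replaced by a sequence of random signs. Both failures are visible in \eqref{e:key}. A linear form can be differentiated only once, which yields one factor $\gamma_p$ instead of two. For random signs, the analogue of $\gamma_p$ equals $1$ for every $p$.

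\section{Moments of multilinear polynomials}\label{s:mom}

\begin{lemma}\label{l:mom}
Let $p\ge3$ and let $\bX$ be admissible, with $\|X_k\|_p\le b$ for all $k$. Then $\|Q(\bX)\|_p\le(pb)^d\|Q\|$ for every $Q\in\cM_d$.
\end{lemma}

\begin{proof}
Since $pb\geq1$, it suffices to show that $\|Q(\bX)\|_p^2\le\sum_S(pb)^{2|S|}a_S^2$. We argue by induction on the number $N$ of variables, the case $N=0$ being trivial. Write $F=Q(\bX)=U+X_NW$, where $W=\partial_NQ(\bX)$ and $(U,W)$ is independent of $X_N$. Put $\phi(s)=E|U+sX_NW|^p$ for $s\in[0,1]$. Since $X_N$ is centered, $\phi'(0)=0$. As $\phi$ is convex, it is nondecreasing, and so $\phi(s)\le\|F\|_p^p$. H\"older's inequality then gives
\[
\phi''(s)=p(p-1)E\big[|U+sX_NW|^{p-2}X_N^2W^2\big]\le(pb)^2\|F\|_p^{p-2}\|W\|_p^2 .
\]
Also $\phi(0)=\|U\|_p^p\le\|F\|_p^{p-2}\|U\|_p^2$. From $\|F\|_p^p=\phi(1)\le\phi(0)+\sup\phi''$ we deduce
\[
\|F\|_p^2\le\|U\|_p^2+(pb)^2\|W\|_p^2 .
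\]
Now apply the induction hypothesis to $U$ and to $W$.
\end{proof}

\section{Influences of Gaussian polynomials}\label{s:grad}

Let $|\nabla P|$ denote the Euclidean length of the gradient of $P$, and put $K=d(d+1)$.

\begin{lemma}[See \cite{EI}]\label{l:grad}
For every polynomial $P$ of degree at most $d$ and every $p\ge2$,
\[
\gamma_p\,\big\||\nabla P(\bG)|\big\|_p\le K\,\|P(\bG)\|_p .
\]
\end{lemma}

\begin{proof}
Let $\bG'$ be an independent copy of $\bG$ and set $T(\theta)=P(\bG\cos\theta+\bG'\sin\theta)$. This is a trigonometric polynomial in $\theta$ of degree at most $d$, whence
\[
\langle\nabla P(\bG),\bG'\rangle=T'(0)=\sum_{l=1}^d\frac l\pi\int_0^{2\pi}T(\theta)\sin(l\theta)\,d\theta .
\]
Given $\bG$, the left-hand side has law $\cN(0,|\nabla P(\bG)|^2)$, so its $L^p$ norm is $\gamma_p\||\nabla P(\bG)|\|_p$. Each $T(\theta)$ has the law of $P(\bG)$, so by Minkowski's inequality the $L^p$ norm of the right-hand side is at most $\sum_{l=1}^d2l\,\|P(\bG)\|_p=K\|P(\bG)\|_p$.
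\end{proof}

\begin{proposition}\label{p:key}
If $Q\in\cM_d$ has no term of degree one, then $\gamma_p^2\,\tau(Q)\le K^2\|Q(\bG)\|_p$ for every $p\ge2$.
\end{proposition}

\begin{proof}
Fix $k$ and let $P=\partial_kQ$. Since $P$ has no constant term, the identity in \eqref{e:sum} gives $\|P\|^2\le\sum_l\|\partial_lP\|^2=E|\nabla P(\bG)|^2$. Moreover, $|P|\le|\nabla Q|$ pointwise. Applying Lemma \ref{l:grad} to $P$ and then to $Q$, we obtain
\[
\gamma_p^2\|P\|\le\gamma_p^2\big\||\nabla P(\bG)|\big\|_p\le K\gamma_p\|P(\bG)\|_p\le K\gamma_p\big\||\nabla Q(\bG)|\big\|_p\le K^2\|Q(\bG)\|_p .\qedhere
\]
\end{proof}

\section{Low influences and Lindeberg's method}\label{s:lind}

\begin{lemma}[See \cite{MOO,Rotar}]\label{l:lind}
Let $b\ge\gamma_3$ and let $\bX$ be admissible, with $\|X_k\|_3\le b$ for all $k$. Then, for every $Q\in\cM_d$,
\[
\big|Ee^{\ii Q(\bX)}-Ee^{\ii Q(\bG)}\big|\le d\,(3b)^{3d}\,\|Q\|^2\,\tau(Q).
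\]
\end{lemma}

\begin{proof}
We may take $\bX$ and $\bG$ independent. Let $\bY^{k}=(G_1,\dots,G_k,X_{k+1},X_{k+2},\dots)$, which is admissible. For $k\in[N]$ we have
\[
Q(\bY^{k-1})=U+X_kW,\qquad Q(\bY^{k})=U+G_kW,
\]
where $W=\partial_kQ(\bY^k)$ and $(U,W)$ is independent of $(X_k,G_k)$. Use the bound $|e^{\ii y}-1-\ii y+y^2/2|\le|y|^3/6$ with $y=X_kW$ and with $y=G_kW$. The first two moments of $X_k$ and $G_k$ agree, so
\[
\big|Ee^{\ii Q(\bY^{k-1})}-Ee^{\ii Q(\bY^{k})}\big|\le\frac{b^3}{3}E|W|^3\le(3b)^{3d}\|\partial_kQ\|^3 ,
\]
the last step by Lemma \ref{l:mom} applied to $\partial_kQ\in\cM_{d-1}$. Sum over $k\in[N]$, and note that $\sum_k\|\partial_kQ\|^3\le d\|Q\|^2\tau(Q)$ by \eqref{e:sum}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

To see that (2) implies (1), take $\bX=\bG$. Conversely, assume (1), and let $\bX$ be as in (2), $Z\sim\cN_m(0,V)$ and $d=\max_jd_j$.

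\medskip
\emph{Step 1: The influences vanish.} Fix $j$ and $p\ge2$. By Lemma \ref{l:mom}, the sequence $Q_n^j(\bG)$ is bounded in $L^{p+1}$. Hence, by uniform integrability, $\|Q_n^j(\bG)\|_p\to\|Z_j\|_p=\gamma_p\sqrt{V(j,j)}$. As $d_j\ge2$, Proposition \ref{p:key} applies and gives
\[
\limsup_{n\to\infty}\tau(Q_n^j)\le\frac{K^2\|Z_j\|_p}{\gamma_p^2}=\frac{K^2\sqrt{V(j,j)}}{\gamma_p}.
\]
Letting $p\to\infty$, we conclude that $\tau(Q_n^j)\to0$.

\medskip
\emph{Step 2: Convergence in law.} Fix $t\in\R^m$ and let $R_n=\sum_jt_jQ_n^j\in\cM_d$. Then $\|R_n\|$ is bounded and $\tau(R_n)\le\sum_j|t_j|\tau(Q_n^j)\to0$. By Lemma \ref{l:lind} and (1),
\[
\lim_nEe^{\ii R_n(\bX)}=\lim_nEe^{\ii R_n(\bG)}=Ee^{\ii\langle t,Z\rangle}.
\]
By L\'evy's continuity theorem, $\mathbf Q_n(\bX)$ converges in law to $Z$.

\medskip
\emph{Step 3: The Kolmogorov distance.} This is P\'olya's classical argument. Let $H_n$ and $H$ be the distribution functions of $\mathbf Q_n(\bX)$ and $Z$, and let $\varepsilon>0$. Since $V(j,j)>0$, no $Z_j$ has an atom. So there is a finite set $A\subset[-\infty,\infty]$, containing $\pm\infty$, such that each $Z_j$ falls between any two consecutive points of $A$ with probability at most $\varepsilon$. For the same reason, $H_n\to H$ on the finite grid $A^m$. Every $z\in\R^m$ satisfies $z^-\le z\le z^+$ coordinatewise for some $z^\pm\in A^m$ with $H(z^+)-H(z^-)\le m\varepsilon$. By monotonicity, $\limsup_n\sup_z|H_n(z)-H(z)|\le m\varepsilon$, and $\varepsilon$ is arbitrary. \qed

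\section{Further universality results}\label{s:more}

Proposition \ref{p:key} does not require homogeneity, and the proof above uses very little about the limit. This leads to the following statement, in which no bound on the variances is assumed.

\begin{theorem}\label{t:more}
Let $\mathbf Q_n=(Q_n^1,\dots,Q_n^m)$ with $Q_n^j\in\cM_d$, and assume that $\mathbf Q_n(\bG)$ converges in law to a random vector $Z$. Suppose that, for each $j$, one of the following holds:
\begin{enumerate}
\item[(a)] no $Q_n^j$ has a term of degree one, and $\|Z_j\|_p/\gamma_p^2\to0$ as $p\to\infty$;
\item[(b)] $Z_j$ is almost surely bounded from below by a constant.
\end{enumerate}
Then $\mathbf Q_n(\bX)$ converges in law to $Z$ for every admissible $\bX$ such that $\{X_k^2:k\geq1\}$ is uniformly integrable. If no $Z_j$ has an atom, the convergence holds in the Kolmogorov distance.
\end{theorem}

Normal limits fall under (a), and centered chi-square limits under (b). Uniform integrability holds if the $X_k$ are identically distributed, or bounded in $L^{2+\varepsilon}$. Theorem \ref{t:more} therefore contains the equivalences (1)$\Leftrightarrow$(3)$\Leftrightarrow$(4) of \cite[Theorems 1.10 and 1.12]{NPR}. The truncation in Step 3 below is a standard device; compare \cite{CSZ,MOO,Rotar}.

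\begin{proof}
By Lemma \ref{l:mom} with $p=3$ and uniform integrability, every sequence $P_n\in\cM_d$ has the following property:
\begin{equation}\label{e:ui}
\text{if $\sup_n\|P_n\|<\infty$ and $P_n(\bG)\to0$ in probability, then $\|P_n\|\to0$.}
\end{equation}

\emph{Step 1: The norms are bounded.} If $\|Q_n^j\|\to\infty$ along a subsequence, then by tightness $P_n=Q_n^j/\|Q_n^j\|$ contradicts \eqref{e:ui}. Thus $M=\sup_{n,j}\|Q_n^j\|$ is finite.

\medskip
\emph{Step 2: The influences vanish.} In case (a), Step 1 of Section \ref{s:proof} gives $\tau(Q_n^j)\to0$. In case (b), choose $c>0$ such that $Z_j>-c$ almost surely; then $P(Q_n^j(\bG)\le-c)\to0$. Let $k_n$ attain the maximum defining $\tau(Q_n^j)$. Write $Q_n^j(\bG)=U_n+G_{k_n}W_n$, where $W_n=\partial_{k_n}Q_n^j(\bG)$, the pair $(U_n,W_n)$ is independent of $G_{k_n}$, and $\|U_n\|_2,\|W_n\|_2\le M$. For $r,L>0$, conditioning on $(U_n,W_n)$ gives
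\[
P\big(Q_n^j(\bG)\le-c\big)\ge P\big(U_n\le L,\ |W_n|>r\big)\,P\big(G_1\ge(c+L)/r\big).
\]
The last factor is a positive constant, so $\limsup_nP(|W_n|>r)\le\sup_nP(U_n>L)\le M^2/L^2$. Letting $L\to\infty$ shows that $W_n\to0$ in probability, and \eqref{e:ui} yields $\tau(Q_n^j)=\|W_n\|_2\to0$.

\medskip
\emph{Step 3: Truncation.} Let $0<\delta\le1/2$ and choose $L$ with $\|X_k\mathbf 1_{\{|X_k|>L\}}\|_2\le\delta$ for all $k$. Let $\bar X_k$ be the variable $X_k\mathbf 1_{\{|X_k|\le L\}}$ minus its mean, so that $\|X_k-\bar X_k\|_2\le\delta$, and put $Y_k=\bar X_k/\|\bar X_k\|_2$. Then $\bY$ is admissible, $|Y_k|\le4L$ and $\|X_k-Y_k\|_2\le2\delta$. In particular, $\rho_k:=E[X_kY_k]\in[1-2\delta^2,1]$. Since $E[X^SY^T]=0$ for $S\ne T$, every $R=\sum_Sa_Sx^S\in\cM_d$ satisfies
\[
\|R(\bX)-R(\bY)\|_2^2=2\sum_Sa_S^2\Big(1-\prod_{k\in S}\rho_k\Big)\le4d\delta^2\|R\|^2 .
\]
Take $R_n=\sum_jt_jQ_n^j$ with $t\in\R^m$ fixed. Lemma \ref{l:lind}, applied to $\bY$, now gives
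\[
\limsup_n\big|Ee^{\ii R_n(\bX)}-Ee^{\ii R_n(\bG)}\big|\le2\sqrt d\,\delta\,\sup_n\|R_n\| .
\]
Let $\delta\to0$, and conclude as in Steps 2 and 3 of Section \ref{s:proof}.
\end{proof}

\end{document}
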